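\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\qKZ}{\textit{q}KZ}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Wheels, exponents, and a $q$-Selberg type integral]
{Wheel conditions, non-integer exponents,\\ and a $q$-Selberg type integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rim\'anyi, Tarasov, Varchenko, and Zinn-Justin showed that a multidimensional
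$q$-hypergeometric integral with values in $(\C^2)^{\otimes n}$ is a constant
multiple of the minimal skew-symmetric polynomial $I_\la$. We give an elementary
and self-contained proof, which does not use conformal blocks, and we correct the
sign of the constant.

On the way we give a short proof, for every $\gl_N$, of their theorem that
$I_\la$ solves the quantum Knizhnik--Zamolodchikov equations at level 1
when $\la_1-\la_N\le1$.
\end{abstract}

\maketitle

\section{Introduction}

The quantum Knizhnik--Zamolodchikov (\qKZ) equations of \cite{FR} are difference
equations for a function with values in a tensor product of representations.
For $\gl_2$ they are solved by integrals of Mellin--Barnes type, see \cite{TV}.
At special values of the step they also have polynomial solutions, see
\cite{P,DZ,KNST}.

The two kinds of solutions were compared in \cite{RTVZ}. That paper attaches to
a partition $\la=(\la_1\ge\dots\ge\la_N)$ of $n$ a polynomial $I_\la$ with values in
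$(\C^N)^{\otimes n}$, which encodes the extended Joseph polynomials.
If $\la_1-\la_N\le1$, then $I_\la$ solves the \qKZ\ equations at level~1
\cite[Theorem 5.4]{RTVZ}. If also $N=2$, then a $q$-hypergeometric integral
$\Psi_\la$ equals $I_\la$ times an explicit constant \cite[Theorem 6.3]{RTVZ}.
We prove both theorems from the definitions. The case $n=2$ of the second one is
Barnes' lemma \cite[\S14.52]{WW},
\begin{equation}\label{barnes}
\int\Gamma(a+s)\Gamma(b+s)\Gamma(c-s)\Gamma(d-s)\,\frac{ds}{2\pi\sqrt{-1}}
=\frac{\Gamma(a+c)\Gamma(a+d)\Gamma(b+c)\Gamma(b+d)}{\Gamma(a+b+c+d)}\,,
\end{equation}
where the path goes upwards, with the poles of the first two factors on its left
and those of the last two on its right. Formula \eqref{barnes}, Stirling's series,
and the Clebsch--Gordan rule are our only tools.

\medskip
The proofs in \cite{RTVZ} place $I_\la$ and $\Psi_\la$ in a line bundle of quantized
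conformal blocks. They use the Yangian action, the Verlinde formula, the theory
of hypergeometric solutions \cite{TV}, and two theorems of Mukhin and Varchenko
\cite{MV1,MV2}, which say that the bundle is preserved by the \qKZ\ connection and
contains the integral. The \qKZ\ equations for the polynomial had been proved
earlier in \cite{KNST}, by means of shifted non-symmetric Jack polynomials.
A derivation by vertex operators is sketched in \cite{Z}.

We use two observations instead. First, the difference between $I_\la$ and its
cyclic rotation vanishes on certain affine subspaces, called wheels, and its
degree is too small for a nonzero polynomial to do so. This gives the \qKZ\
equations. Second, move $z_1$ and $z_2$ together to a large distance $x$ from the
other points. A solution with values in singular vectors can then behave like
$x^d$ only if $n-2-d$ is $0$, $2/3$, $4/3$, or $5/3$. Both $I_\la$ and $\Psi_\la$ expand
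in integer powers of $x$, so their leading terms determine them.

\medskip
Several ingredients are known, and we include their short proofs.
The wheel condition for solutions at level 1 comes from \cite{P} for $N=2$ and
from \cite{DZ} for all $N$, in the trigonometric setting. Its invariance under
rotation underlies the representations constructed in \cite{P,K}.
The degree bound is the algebraic form of Tur\'an's theorem due to Li and Li
\cite{LL}. Proposition~\ref{prop:sol} is a special case of results of \cite{TV}.
Separating the points into pairs is how the constant is found in \cite{RTVZ}, and
in \cite{V} for the differential case. The contribution of this paper is the two
observations above, which make conformal blocks unnecessary. We do not revisit the
results of \cite{RTVZ} on orbital varieties or on the bundle of conformal blocks.

\medskip
Section~\ref{sec:qkz} fixes notation for the \qKZ\ equations, and
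Section~\ref{sec:I} recalls the construction of $I_\la$.
Section~\ref{sec:flat} shows that $I_\la$ is a solution.
The integral is evaluated in Section~\ref{sec:selberg}.

\section{The \qKZ\ equations at level 1}\label{sec:qkz}

\subsection{Notation}
Let $V=(\C^N)^{\otimes n}$, with basis $v_L=v_{l_1}\otimes\dots\otimes v_{l_n}$ indexed
by words $L=(l_1,\dots,l_n)$ in the letters $1,\dots,N$. The weight subspace $V[\mu]$
is spanned by the $v_L$ in which each letter $i$ occurs $\mu_i$ times. A vector is
\emph{singular} if it is killed by the generators $e_{i,j}\in\gl_N$ with $i<j$.
We write $P^{(i,j)}$ for the transposition of two tensor factors, and
$\eps_1,\eps_2,\dots$ for coordinate vectors.

Fix a complex number $h\ne0$. Put $p=(N+1)h$ and
\[
R^{(i,j)}(u)=\frac{u-hP^{(i,j)}}{u+h}\,,\qquad\text{so that}\quad
R^{(i,j)}(u)\,R^{(i,j)}(-u)=1 .
\]
The \qKZ\ equations for a $V$-valued function of $z=(z_1,\dots,z_n)$ are
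\begin{equation}\label{qkz}
F(z-p\eps_i)=K_i(z)\,F(z),\qquad i=1,\dots,n,
\end{equation}
where
\begin{multline*}
K_i(z)=R^{(i,i-1)}(z_i-z_{i-1}-p)\cdots R^{(i,1)}(z_i-z_1-p)\\
\times R^{(i,n)}(z_i-z_n)\cdots R^{(i,i+1)}(z_i-z_{i+1}).
\end{multline*}
(For $h=0$ these equations are trivial.)

\subsection{Exchange and rotation}
We regard $\si\in S_n$ as an ordering $\si_1\dots\si_n$ of the indices. If $\tau$ is an
ordering of the indices other than $i$, then $i\tau$ and $\tau i$ are obtained by
putting $i$ first and last. The following reduction is standard.

\begin{lem}\label{lem:red}
Suppose that $V$-valued functions $F^\si$, $\si\in S_n$, satisfy
\begin{align}
F^{\dots ji\dots}(z)&=R^{(i,j)}(z_i-z_j)\,F^{\dots ij\dots}(z),\label{exch}\\
F^{i\tau}(z)&=F^{\tau i}(z+p\eps_i).\label{rot}
\end{align}
Then $F^{12\dots n}$ solves \eqref{qkz}.
\end{lem}

\begin{proof}
Start at the point $z$ with the ordering $12\dots n$, and move $i$ to the end by
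\eqref{exch}. By \eqref{rot} we may put $i$ at the front if we replace $z$ by
$z-p\eps_i$. Move $i$ past $1,\dots,i-1$ by \eqref{exch}. The $R$-matrices collected
on the way form $K_i(z)$.
\end{proof}

\section{The skew-symmetric polynomial $I_\la$}\label{sec:I}

The material of this section comes from \cite{RTVZ}. Degrees are taken in the
variables $z$ only. For a $V$-valued polynomial $I=\sum_Lf_L\,v_L$ put
\[
I^\si=\sgn(\si)\sum_L f_{(l_{\si_1},\dots,l_{\si_n})}(z_{\si_1},\dots,z_{\si_n})\,v_L .
\]
Call $I$ \emph{skew-symmetric} if the family $I^\si$ satisfies \eqref{exch}.
By relabelling, it is enough to consider exchanges in the ordering $12\dots n$.
The condition then becomes
\begin{equation}\label{skew}
\hat s_iI=-P^{(i,i+1)}I,\qquad\text{where}\quad
\hat s_i=s_i+\frac h{z_i-z_{i+1}}\,(s_i-1)
\end{equation}
and $s_i$ exchanges the variables $z_i$ and $z_{i+1}$. The operators $\hat s_i$ satisfy
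the Coxeter relations, by a direct calculation in three variables. So they define
an action $\si\mapsto\hat\si$ of $S_n$ on polynomials.

Let $\la=(\la_1\ge\dots\ge\la_N\ge0)$ be a partition of $n$, and let $L_0$ be the weakly
increasing word of weight $\la$. Let $D_0$ be the product of $z_a-z_b+h$ over the
positions $a<b$ that carry equal letters in $L_0$. Its degree is
$k(\la)=\sum_i\la_i(\la_i-1)/2$. If the transposition $(i,i+1)$ fixes $L_0$, then $D_0$
is $z_i-z_{i+1}+h$ times a polynomial symmetric in $z_i,z_{i+1}$, and so
$\hat s_iD_0=-D_0$. Hence the formula $f_{\si(L_0)}=\sgn(\si)\,\hat\si D_0$ is consistent
and defines a solution of \eqref{skew}. This solution is the polynomial $I_\la$.
Since $\hat s_i-s_i$ lowers the degree, the top homogeneous part of $I_\la$ is
\begin{equation}\label{top}
\bar I_\la=\sum_L(-1)^{\inv L}\Delta_L\,v_L,\qquad
\Delta_L=\prod_{a<b,\ l_a=l_b}(z_a-z_b).
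\end{equation}
The sum is over the words of weight $\la$, and $\inv L$ is the number of inversions.

\begin{example}
The first two cases are $I_{(1,1)}=v_{12}-v_{21}$ and
\[
I_{(2,1)}=(z_1-z_2+h)\,v_{112}-(z_1-z_3+2h)\,v_{121}+(z_2-z_3+h)\,v_{211}.
\]
\end{example}

\begin{lem}\label{lem:deg}
A nonzero skew-symmetric polynomial with values in $V[\mu]$ has degree at least
$k(\mu)$. The values of $I_\la$ are singular vectors.
\end{lem}

\begin{proof}
The top homogeneous part satisfies \eqref{skew} with $h=0$. Its coefficient of $v_L$
is therefore antisymmetric in $z_a,z_b$ whenever $l_a=l_b$, and is divisible by
$\Delta_L$. This proves the bound. For $i<j$ the polynomial $e_{i,j}I_\la$ is
skew-symmetric, and its weight $\mu$ has $k(\mu)=k(\la)+\la_i-\la_j+1>k(\la)$.
So it is zero.
\end{proof}

Let $k_n$ be the least value of $k(\mu)$ over the weights of $V$. By convexity it is
attained at the partition with $\la_1-\la_N\le1$. Counting the boxes of that
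partition to the right of each column gives
\[
k_n=\sum_{j\ge1}\max(n-jN,\,0).
\]
Thus $k_n$ is nondecreasing in $n$, and $k_n=n-N+k_{n-N}$ for $n\ge N$.

\section{$I_\la$ solves the \qKZ\ equations when $\la_1-\la_N\le1$}\label{sec:flat}

\begin{thm}\label{thm:flat}
If $\la_1-\la_N\le1$, then $I_\la$ is a solution of \eqref{qkz}.
\end{thm}

The proof needs two lemmas. A \emph{wheel} is an affine subspace of $\C^n$ given,
for some indices $i_0<\dots<i_N$, by the equations
$z_{i_r}=z_{i_0}+rh$, $r=1,\dots,N$.

\begin{lem}[cf.~\cite{P,DZ}]\label{lem:wheel}
A skew-symmetric polynomial $I$ vanishes on every wheel.
\end{lem}

\begin{proof}
Let $\si$ list $i_0,\dots,i_N$ first and then the other indices in increasing order.
Clear the denominator in \eqref{exch} and put $z_i-z_j=-h$. We find that
$(1+P^{(i_{r-1},i_r)})I^\si=0$ on the wheel for $r=1,\dots,N$. Since
$\bigwedge^{N+1}\C^N=0$, it follows that $I^\si=0$ there. To get from $\si$ to
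$12\dots n$ we only exchange some $i_r$ with an index outside $\{i_0,\dots,i_N\}$.
The corresponding $R$-matrices are regular at a generic point of the wheel,
so $I$ vanishes on it too.
\end{proof}

\begin{lem}[\cite{LL}]\label{lem:turan}
If a nonzero polynomial $f(z_1,\dots,z_n)$ vanishes whenever $N+1$ of its variables
are equal, then $\deg f\ge k_n$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n\le N$ being trivial. Choose a maximal set $S$ of
indices such that $f$ remains nonzero after the substitution $z_s=y$, $s\in S$.
Its size $r$ satisfies $1\le r\le N$. By maximality, the result of the substitution
has the form $f_1\cdot\prod_{j\notin S}(y-z_j)$. Any nonzero coefficient of $f_1$, as a
polynomial in $y$, satisfies the hypothesis in the remaining $n-r$ variables. Hence
\[
\deg f\ge n-r+k_{n-r}\ge n-N+k_{n-N}=k_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
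Write $I=I_\la$. By Lemma~\ref{lem:red} and relabelling, it suffices to show that
\[
Y(z)=I(z)-I^{2\dots n1}(z+p\eps_1)
\]
is zero. The top parts of the two terms are both $\bar I_\la$, so
$\deg Y<k(\la)=k_n$.

Up to a sign and a permutation of the tensor factors, the second term is
$I(z_2,\dots,z_n,z_1+p)$. The map $z\mapsto(z_2,\dots,z_n,z_1+p)$ takes wheels to wheels.
This is clear if $i_0>1$. If $i_0=1$, it replaces the subsequence
$y,\,y+h,\dots,y+Nh$ by $y+h,\dots,y+Nh,\,y+(N+1)h$. By Lemma~\ref{lem:wheel},
$Y$ vanishes on every wheel.

If $Y$ had a nonzero coefficient, the top homogeneous part of that coefficient
would vanish on the linear subspaces $z_{i_0}=\dots=z_{i_N}$ parallel to the wheels.
This contradicts Lemma~\ref{lem:turan}.
\end{proof}

\section{The $q$-Selberg type identity}\label{sec:selberg}

From now on $N=2$, $h=1$, $p=3$, and $\la=(n-\ell,\ell)$ with $\ell=\lfloor n/2\rfloor$.
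Then $k_n=\ell(n-\ell-1)$. Since $n$ determines $\la$, we write $I_n$ and $\Psi_n$
for $I_\la$ and $\Psi_\la$.

\subsection{The integral}
Put $g(u)=\Gamma(\frac{u+1}3)/\Gamma(\frac{u-1}3)$, so that
$g(u+3)=\frac{u+1}{u-1}\,g(u)$. For a list of variables $y$ and an ordering $\nu$ of
their indices, put
\[
G^\nu(y)=\prod_{a<b}
\begin{cases}
g(y_b-y_a)&\text{if $a$ precedes $b$ in $\nu$,}\\
g(y_b-y_a+3)&\text{if $b$ precedes $a$ in $\nu$.}
\end{cases}
\]
We omit $\nu$ for the increasing ordering. Directly from the definition,
\begin{equation}\label{G}
G^{\dots ba\dots}=\frac{y_b-y_a+1}{y_b-y_a-1}\;G^{\dots ab\dots},\qquad
G^{a\tau}(y)=G^{\tau a}(y+3\eps_a).
\end{equation}
Define functions of one variable by
\[
\rho_m(t)=\frac{t-z_m+1}{t-z_m}\,,\qquad A_i=\rho_1\cdots\rho_i\,,\qquad
\phi_i=\frac{A_{i-1}}{t-z_i}=A_i-A_{i-1}.
\]
If the letter 2 occupies the positions $i_1<\dots<i_\ell$ of $L$, put
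$\phi_L=\phi_{i_1}(t_1)\cdots\phi_{i_\ell}(t_\ell)$. Finally, let
\begin{gather*}
W=\pi^\ell\prod_{a=1}^\ell\Biggl(
\frac{\sin\frac\pi3(z_{2a}-z_{2a-1}+1)}
{\sin\frac\pi3(t_a-z_{2a-1})\,\sin\frac\pi3(t_a-z_{2a})}
\prod_{m=1}^{2a-2}\frac{\sin\frac\pi3(t_a-z_m+1)}{\sin\frac\pi3(t_a-z_m)}\Biggr),\\
H(t,z)=W\,\prod_{a=1}^\ell\prod_{m=1}^n
\frac{\Gamma((z_m-t_a-1)/3)}{\Gamma((z_m-t_a)/3)}\,.
\end{gather*}
The \emph{$q$-hypergeometric integral} is
\begin{equation}\label{Psi}
\Psi_n(z)=G(z)\sum_L\langle\phi_L\rangle\,v_L,\qquad
\langle f\rangle=\sum_{\nu\in S_\ell}\int
G^\nu(t)\,H(t,z)\,f(t_{\nu_1},\dots,t_{\nu_\ell})\,dt_1\cdots dt_\ell .
\end{equation}
Its integrand is the product $\Phi\,w\,W$ of \cite[Section 6.2]{RTVZ}. Indeed,
$\Phi W=G(z)G(t)H$, and the weight function $w$ has coordinates
$w_L=\sum_\nu\phi_L(t_{\nu_1},\dots,t_{\nu_\ell})\,G^\nu(t)/G(t)$.

By the reflection formula, the factor of $H$ that depends on $u=t_a-z_m$ is
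\begin{equation}\label{factors}
\frac{\Gamma(1+\frac u3)}{\Gamma(1+\frac{u+1}3)}\,,\qquad
-\frac1\pi\,\Gamma(1+\tfrac u3)\,\Gamma(-\tfrac{u+1}3)\,,\qquad
\frac{\Gamma(-\frac{u+1}3)}{\Gamma(-\frac u3)}
\end{equation}
for $m<2a-1$, for $m\in\{2a-1,2a\}$, and for $m>2a$, respectively. So the poles of
the integrand lie on the following hyperplanes, where $s=0,1,2,\dots$:
\begin{equation}\label{poles}
\begin{gathered}
t_a=z_m-3s\quad(m\le2a),\qquad t_a=z_m-1+3s\quad(m\ge2a-1),\\
t_a=t_b+1+3s\quad(a<b).
\end{gathered}
\end{equation}
For $|z_m-m\sqrt{-1}\,|<\frac14$, the variable $t_a$ runs upwards along the line
$\re t=-\frac12$, counterclockwise along small circles around $z_m$, $m\le2a$, and
clockwise along small circles around $z_m-1$, $m\ge2a-1$. The integral converges,
since $W$ decays exponentially in every $|\im t_a|$ and the other factors grow at
most polynomially.

\begin{thm}\label{thm:main}
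We have $\Psi_n=c_nI_n$, where
\[
c_n=(-1)^{\ell(\ell+1)/2}\;3^{-\ell(n-\ell-1)}\,\kappa^\ell,\qquad
\kappa=2\pi\sqrt{-1}\;\frac{\Gamma(2/3)\,\Gamma(-1/3)}{\Gamma(1/3)}\,.
\]
\end{thm}

\begin{rem}
This is \cite[Theorem 6.3]{RTVZ}, with two corrections. The sign printed there is
$+1$ for even $n$ and $(-1)^\ell$ for odd $n$. The discrepancy is visible at $n=2$,
where $\kappa$ is the coefficient of $v_{21}$ in $\Psi_2$, while $I_2=v_{12}-v_{21}$.
Also, the cycle there gives every variable $2n$ circles, meant to surround all the
points $z_m$ and $z_m-1$. The circles that we omit surround no pole of the first two
families in \eqref{poles}. For $\ell\ge2$ they would make the cycle meet the third.
\end{rem}

\subsection{Separating the pairs}
We continue $\Psi_n$ to the convex domain $\Omega=\{\im z_1<\dots<\im z_n\}$.
For $z\in\Omega$ choose piecewise linear curves $\re t=\gamma_a(\im t)$, vertical near
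infinity, with $\gamma_1\le\dots\le\gamma_\ell$. The $a$-th curve must pass to the right
of $z_m$ for $m<2a-1$, between $z_m-1$ and $z_m$ for $m\in\{2a-1,2a\}$, and to the left
of $z_m-1$ for $m>2a$. Let $t_a$ run along this curve and the four circles with
$m\in\{2a-1,2a\}$.

This cycle avoids the poles \eqref{poles}. For the third family the reason is that
$\re(t_a-t_b)<1$ whenever $a<b$ and $\im t_a=\im t_b$. The conditions on the
$\gamma_a$ are convex, so the integral does not depend on their choice and is
holomorphic on $\Omega$. It extends $\Psi_n$: bend the original lines just enough to
absorb the other circles, which preserves the same inequality.

Fix real numbers $\xi_1,\xi_2,\dots$ with $\xi_{a+1}-\xi_a\ge100$, and let
\[
Z=\{z\in\Omega:\ |\re z_m-\xi_{\lceil m/2\rceil}|<10\ \text{ for all }m\}.
\]
For $z\in Z$ we can keep $t_a$ well inside the strip $|\re t-\xi_a|<30$. There it
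meets only the poles with $m\in\{2a-1,2a\}$, and the cycle is described by one rule:
\begin{itemize}
\item[$(*)$] $t_a$ goes upwards in its strip, leaving on the left the poles congruent
to $z_{2a-1}$ or $z_{2a}$ modulo 3, and on the right those congruent to
$z_{2a-1}-1$ or $z_{2a}-1$.
\end{itemize}
Rule $(*)$ defines $\langle f\rangle$ for every rational function $f$ with poles only at
$t_a=z_m$ and $t_a=z_m+3$. The rule is unaffected by shifting a variable $t_a$ or
$z_m$ by 3.

\subsection{The integral is a singular solution}
The function $W$ is 3-periodic in all its variables. Therefore
\begin{equation}\label{H}
H(t-3\eps_a,z)=A_n(t_a)\,H(t,z),\qquad
H(t,z+3\eps_i)=H(t,z)\prod_{a=1}^\ell\rho_i(t_a).
\end{equation}

\begin{lem}\label{lem:rules}
Let $z\in Z$, and let $f$ be rational with poles only at $t_a=z_m$.
\begin{enumerate}
\item[(i)] If $f$ is symmetric in $t_a,t_{a+1}$, then $\langle(t_{a+1}-t_a+1)f\rangle=0$.
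\item[(ii)] $\langle f(t_1,\dots,t_\ell)\rangle
=\langle A_n(t_\ell)\,f(t_\ell-3,t_1,\dots,t_{\ell-1})\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{G}, two terms cancel if their orderings differ by an exchange of the
places $a$ and $a+1$.

(ii) In the term $\nu=a\tau$ on the left, substitute $t_a-3$ for $t_a$. By \eqref{G},
\eqref{H}, and $(*)$, the result is the term $\nu=\tau a$ on the right.
\end{proof}

\begin{prop}\label{prop:sol}
On $\Omega$ the function $\Psi_n$ solves \eqref{qkz}, and $e_{1,2}\Psi_n=0$.
\end{prop}

\begin{proof}
By analytic continuation we may work in $Z$. For $\si\in S_n$ define $\phi_L^\si$ as we
defined $\phi_L$, but with the indices $1,\dots,n$ taken in the order $\si$. Thus
$\phi_i$ is replaced by $(t-z_i)^{-1}\prod\rho_m$, the product being over the $m$ that
precede $i$, and the positions $i_1,\dots,i_\ell$ are listed in the order $\si$. Put
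\[
X^\si=\sum_L\langle\phi_L^\si\rangle\,v_L,\qquad F^\si=G^\si(z)\,X^\si .
\]
Then $F^{12\dots n}=\Psi_n$. We first check the hypotheses of Lemma~\ref{lem:red}.

\smallskip
\emph{Exchange.} Let $u=z_i-z_j$. By \eqref{G}, relation \eqref{exch} says that
\[
(u-1)\,X^{\dots ji\dots}=(u-P^{(i,j)})\,X^{\dots ij\dots}.
\]
Compare the coefficients of $v_L$. If $l_i=l_j=1$, the two functions $\phi_L^\si$
coincide. If $l_i\ne l_j$, use the identities
\[
\frac{(u-1)\rho_j(t)}{t-z_i}=\frac u{t-z_i}-\frac{\rho_i(t)}{t-z_j}\,,\qquad
\frac{u-1}{t-z_j}=\frac{u\,\rho_i(t)}{t-z_j}-\frac1{t-z_i}\,.
\]
If $l_i=l_j=2$, let $t=t_a$ and $t'=t_{a+1}$ be the variables attached to these two
positions. Then use Lemma~\ref{lem:rules}(i) and the identity
\[
\frac{\rho_i(t')}{(t-z_i)(t'-z_j)}-\frac{\rho_j(t')}{(t-z_j)(t'-z_i)}
=\frac{u\,(t'-t+1)}{(t-z_i)(t-z_j)(t'-z_i)(t'-z_j)}\,.
\]

\smallskip
\emph{Rotation.} By \eqref{G} and \eqref{H}, relation \eqref{rot} says that
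\[
\bigl\langle\phi_L^{i\tau}(t,z)\bigr\rangle
=\Bigl\langle\phi_L^{\tau i}(t,z+3\eps_i)\prod_{a}\rho_i(t_a)\Bigr\rangle,
\]
both brackets being taken at $z$. If $l_i=1$, the functions in the brackets are
equal. If $l_i=2$ and the left one is called $f$, the right one is
$A_n(t_\ell)f(t_\ell-3,t_1,\dots,t_{\ell-1})$, and Lemma~\ref{lem:rules}(ii) applies.

\smallskip
\emph{Singularity.} Let a word $M$ have the letter 2 at the positions
$i_1<\dots<i_{\ell-1}$, and put $i_0=0$, $i_\ell=n+1$. Since $\phi_i=A_i-A_{i-1}$,
the coefficient of $v_M$ in $e_{1,2}\Psi_n/G(z)$ is
\[
\sum_{a=1}^\ell\Bigl\langle\,\prod_{b<a}\phi_{i_b}(t_b)\cdot
\bigl(A_{i_a-1}(t_a)-A_{i_{a-1}}(t_a)\bigr)\cdot
\prod_{b=a}^{\ell-1}\phi_{i_b}(t_{b+1})\Bigr\rangle .
\]
The first half of the $a$-th summand cancels the second half of the next one,
by Lemma~\ref{lem:rules}(i) and the identity
\[
\phi_i(t)A_i(t')-A_{i-1}(t)\phi_i(t')=(t'-t+1)\,\phi_i(t)\phi_i(t').
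\]
What remains is
$\langle\phi_M(t_1,\dots,t_{\ell-1})A_n(t_\ell)\rangle-\langle\phi_M(t_2,\dots,t_\ell)\rangle$,
which is zero by Lemma~\ref{lem:rules}(ii).
\end{proof}

\subsection{Sending one pair to infinity}
Let $n\ge3$ and $z\in Z$. For $x\ge0$ put
\[
z(x)=(z_1-x,\,z_2-x,\,z_3,\dots,z_n),\qquad z'=(z_3,\dots,z_n).
\]
The next lemma takes the place of the theory of conformal blocks.

\begin{lem}\label{lem:unique}
Let $F$ be a solution of \eqref{qkz} on $\Omega$ whose values are singular vectors
of $V[\la]$. Suppose that, as $x\to+\infty$, $F(z(x))$ has an asymptotic expansion
in integer powers $x^d$ with $d<n-2$. Then $F(z)=0$.
\end{lem}

\begin{proof}
The first two equations \eqref{qkz} give $F(z(x+3))=K(x)F(z(x))$, where
$K(x)=K_2(z(x)-3\eps_1)\,K_1(z(x))$. All the $R$-matrices in this product have
non-real arguments, so they are invertible. The two outer ones are
$R^{(1,2)}(z_2-z_1)$ and its inverse. The others are
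$1+(1+P^{(i,j)})/x+O(x^{-2})$, one for each pair $i\le2<j$. Hence
\[
K(x)=1+\frac Bx+O(x^{-2}),\qquad B=\sum_{i\le2<j}(1+P^{(i,j)}),
\]
because $B$ commutes with $P^{(1,2)}$.

The sum of all transpositions acts on the spin $s$ part of $(\C^2)^{\otimes m}$ by
$s(s+1)+m(m-4)/4$. So if the first two factors have spin $s$, the others have
spin $s'$, and the total spin is $J$, then $B$ acts by
\[
3(n-2)+J(J+1)-s(s+1)-s'(s'+1).
\]
Singular vectors of $V[\la]$ have $J=0$ or $J=\frac12$. If $s=0$, then $s'=J$.
If $s=1$, then $(J,s')$ is $(\frac12,\frac12)$, $(0,1)$, or $(\frac12,\frac32)$.
The eigenvalues of $B$ on these vectors are therefore among
\begin{equation}\label{spec}
3(n-2),\qquad3(n-2)-2,\qquad3(n-2)-4,\qquad3(n-2)-5.
\end{equation}

Suppose that the expansion has a first nonzero term $x^dv$. Comparing the
coefficients of $x^{d-1}$ in the difference equation gives $Bv=3d\,v$. This
contradicts \eqref{spec}, since $v$ is singular and $d$ is an integer less than
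$n-2$. So $F(z(x))$ decays faster than any power of $x$. On the other hand,
$\|K(x)^{-1}\|=1+O(1/x)$, so the norm of $K(0)^{-1}K(3)^{-1}\cdots K(3m-3)^{-1}$ grows
at most like a power of $m$. This operator takes $F(z(3m))$ to $F(z)$.
Letting $m\to\infty$ gives $F(z)=0$.
\end{proof}

\begin{lem}\label{lem:asym}
Both $I_n(z(x))$ and $\Psi_n(z(x))$ have asymptotic expansions in integer powers
of $x$, and
\begin{align}
I_n(z(x))&=(-1)^{\ell-1}x^{n-2}\,I_2\otimes I_{n-2}(z')+O(x^{n-3}),\label{asI}\\
\Psi_n(z(x))&=(x/3)^{n-2}\,\Psi_2(z_1,z_2)\otimes\Psi_{n-2}(z')+O(x^{n-3}).\label{asPsi}
\end{align}
\end{lem}

\begin{proof}
Formula \eqref{top} gives
\[
\bar I_n(-x,-x,z')=(-1)^{\ell-1}\prod_{m>2}(x+z_m)\;I_2\otimes\bar I_{n-2}(z').
\]
So for fixed $z_1,z_2$ the polynomial
\[
I_n(z(x))-(-1)^{\ell-1}\prod_{m>2}(x+z_m)\;I_2\otimes I_{n-2}(z')
\]
has degree less than $k_n$ in $(x,z')$. It satisfies \eqref{skew} for $i\ge3$.
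For $d\ge n-2$ its coefficient of $x^d$ has degree less than $k_n-(n-2)=k_{n-2}$ in
$z'$, and vanishes by Lemma~\ref{lem:deg} applied to the last $n-2$ factors.
This proves \eqref{asI}.

The point $z(x)$ lies in the domain $Z$ formed with $\xi_1-x$ in place of $\xi_1$.
Substitute $t_1-x$ for $t_1$, so that the paths $(*)$ no longer depend on $x$.
By \eqref{factors}, $\Phi W$ becomes the product of the function $\Phi W$ for
$(t_1;z_1,z_2)$, the function $\Phi W$ for $(t_2,\dots,t_\ell;z')$, and ratios
\[
\Gamma\Bigl(\frac{x+y}3+\alpha\Bigr)\Big/\,\Gamma\Bigl(\frac{x+y}3\Bigr).
\]
There is one ratio for each pair of variables taken from the two different groups.
The number $y$ is their difference plus a constant, and $\re y>0$. We have
$\alpha=\frac23$ for the $2(n-2)+(\ell-1)$ pairs of two $z$'s or two $t$'s, and
$\alpha=-\frac13$ for the $(n-2)+2(\ell-1)$ mixed pairs. The sum of all the $\alpha$
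is $n-2$.

By Stirling's series and Taylor's formula, for every $r\ge1$ such a ratio equals
\[
(x/3)^\alpha\Bigl(1+\sum_{0<j<r}q_j(y)\,x^{-j}+O\bigl(x^{-r}(1+|y|)^r\bigr)\Bigr)
\]
uniformly in $\re y>0$, with polynomials $q_j$. The factors in $w$ that depend on $x$
have the form $\pm1/(x+y)$ or $1+\mathrm{const}/(x+y)$, and expand with the same
bound on the remainder. The exponential decay of $W$ allows us to integrate term
by term. This gives an expansion in $x^{n-2},x^{n-3},\dots$.

A term of $w_L$ tends to zero unless $t_1$ is attached to one of the positions
$1,2$ and all the other $t_a$ to positions greater than 2. Hence $w$ tends to
$w(t_1;z_1,z_2)\otimes w(t_2,\dots,t_\ell;z')$, which proves \eqref{asPsi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the identity on $\Omega$ by induction on $n$. For $n=1$ both sides are $v_1$.
For $n=2$ put $t_1=3s$ and $u=z_2-z_1$. By \eqref{factors}, the coefficient of $v_{21}$
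in $\Psi_2$ is
\[
g(u)\,\frac{\sin\frac\pi3(u+1)}\pi\int
\Gamma\bigl(s-\tfrac{z_1}3\bigr)\,\Gamma\bigl(s+1-\tfrac{z_2}3\bigr)\,
\Gamma\bigl(\tfrac{z_1-1}3-s\bigr)\,\Gamma\bigl(\tfrac{z_2-1}3-s\bigr)\,ds .
\]
By \eqref{barnes} the integral is $\kappa\,\Gamma(\frac{u-1}3)\,\Gamma(1-\frac{u+1}3)$,
so the coefficient is $\kappa$. Since $\Psi_2$ is singular, $\Psi_2=-\kappa I_2$.

Let $n\ge3$ and $F=\Psi_n-c_nI_n$. By Lemma~\ref{lem:deg}, Theorem~\ref{thm:flat}, and
Proposition~\ref{prop:sol}, $F$ is a solution of \eqref{qkz} with singular values.
The constants in the theorem satisfy
\[
(-1)^{\ell-1}c_n=3^{2-n}\,(-\kappa)\,c_{n-2}.
\]
So by Lemma~\ref{lem:asym} and the induction hypothesis, the terms of order
$x^{n-2}$ in $F(z(x))$ cancel. Lemma~\ref{lem:unique} shows that $F$ vanishes on the
open set $Z$, and hence on $\Omega$.
\end{proof}

\begin{thebibliography}{KNST}

\bibitem[DZ]{DZ}
P.~Di Francesco and P.~Zinn-Justin, \emph{Quantum Knizhnik--Zamolodchikov equation,
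generalized Razumov--Stroganov sum rules and extended Joseph polynomials},
J. Phys. A \textbf{38} (2005), L815--L822; arXiv:math-ph/0508059.

\bibitem[FR]{FR}
I.~Frenkel and N.~Reshetikhin, \emph{Quantum affine algebras and holonomic
difference equations}, Comm. Math. Phys. \textbf{146} (1992), 1--60.

\bibitem[K]{K}
M.~Kasatani, \emph{Subrepresentations in the polynomial representation of the double
affine Hecke algebra of type $GL_n$ at $t^{k+1}q^{r-1}=1$},
Int. Math. Res. Not. (2005), no.~28, 1717--1742.

\bibitem[KNST]{KNST}
S.~Kakei, M.~Nishizawa, Y.~Saito, and Y.~Takeyama, \emph{The rational qKZ equation
and shifted non-symmetric Jack polynomials}, SIGMA \textbf{5} (2009), 010;
arXiv:0810.2581.

\bibitem[LL]{LL}
S.-Y.~R.~Li and W.-C.~W.~Li, \emph{Independence numbers of graphs and generators of
ideals}, Combinatorica \textbf{1} (1981), 55--61.

\bibitem[MV1]{MV1}
E.~Mukhin and A.~Varchenko, \emph{Quantization of the space of conformal blocks},
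Lett. Math. Phys. \textbf{44} (1998), 157--167.

\bibitem[MV2]{MV2}
E.~Mukhin and A.~Varchenko, \emph{On algebraic equations satisfied by hypergeometric
solutions of the qKZ equation}, arXiv:q-alg/9710040.

\bibitem[P]{P}
V.~Pasquier, \emph{Quantum incompressibility and Razumov Stroganov type conjectures},
Ann. Henri Poincar\'e \textbf{7} (2006), 397--421.

\bibitem[RTVZ]{RTVZ}
R.~Rim\'anyi, V.~Tarasov, A.~Varchenko, and P.~Zinn-Justin, \emph{Extended Joseph
polynomials, quantized conformal blocks, and a $q$-Selberg type integral},
J. Geom. Phys. \textbf{62} (2012), 2188--2207. We refer to the text of
arXiv:1110.2187.

\bibitem[TV]{TV}
V.~Tarasov and A.~Varchenko, \emph{Geometry of $q$-hypergeometric functions as a
bridge between Yangians and quantum affine algebras}, Invent. Math. \textbf{128}
(1997), 501--588.

\bibitem[V]{V}
A.~Varchenko, \emph{A Selberg integral type formula for an $\mathfrak{sl}_2$
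one-dimensional space of conformal blocks}, Mosc. Math. J. \textbf{10} (2010);
arXiv:0810.3355.

\bibitem[WW]{WW}
E.~T.~Whittaker and G.~N.~Watson, \emph{A Course of Modern Analysis}, 4th ed.,
Cambridge University Press, 1927.

\bibitem[Z]{Z}
P.~Zinn-Justin, \emph{Quiver varieties and quantum Knizhnik--Zamolodchikov equation},
arXiv:1502.01093.

\end{thebibliography}

\end{document}
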